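\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\OPTcl}{\mathit{OPT}_{\mathrm{cl}}}
\newcommand{\Process}{\textsc{Process}}

\title{A Simple Reduction from Paging with Time Windows\\ to Classical Weighted Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted paging with time windows, a requested page has to visit the cache at some point between the release of the request and its deadline. Born, Disser, and Thelen and, independently, Naor and Tsachor recently showed that this problem has a randomized $O(\log k)$-competitive algorithm, which is best possible. The first proof extends the mirror descent analysis of paging. The second combines the hitting-set LP framework of Gupta, Kumar, and Panigrahi with a new algorithm for joint replenishment.

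We give a short combinatorial proof. A deterministic online procedure turns the input into a classical request sequence that meets every window and whose optimal cost is at most $10$ times that of the input. Running any $\alpha$-competitive weighted paging algorithm on this sequence is therefore $10\alpha$-competitive. The procedure keeps two counters per page, and its analysis is a direct charging argument. With one additional rule it also handles arbitrary delay costs.
\end{abstract}

\section{Introduction}

An instance of \emph{classical weighted paging} is a sequence of requests to pages, to be served in order from a cache with $k$ slots. A page must be in the cache when it is requested, and bringing in page $p$ costs its weight $w_p$. The best competitive ratio is $k$ for deterministic algorithms~\cite{ST85,CKPV91,Y94} and $\Theta(\log k)$ for randomized ones. The randomized lower bound is due to Fiat et al.~\cite{F91}, and the upper bound for general weights to Bansal, Buchbinder, and Naor~\cite{BBN12}.

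\paragraph*{Paging with time windows.}
Now let each request come with a deadline, and let it be served at any time up to that deadline. More generally, in \emph{paging with delays}, each request pays a nondecreasing function of its service time. Azar et al.~\cite{AGGP21} gave an $O(k)$-competitive algorithm for these problems, and reduced their unweighted versions to classical paging. For general weights on $n$ pages, Gupta, Kumar, and Panigrahi~\cite{GKP22} obtained a ratio of $O(\log k\log n)$.

Two recent papers reach the optimal ratio $O(\log k)$. Naor and Tsachor~\cite{NT26} take the cache configurations produced by the algorithm of~\cite{GKP22}, and schedule the remaining loads by solving a joint replenishment problem with varying opening costs and predictions. Their proof thus also depends on the hitting-set LP of~\cite{GKP22}, on its online solution, and on its online and offline conversions into schedules. Born, Disser, and Thelen~\cite{BDT26} move a fractional cache by mirror descent, keep a budget for early service in each weight class, analyze a Bregman potential, and round online. In both proofs, the machinery that produces the factor $\log k$ is adapted to the presence of windows.

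\subsection{Our contribution}

We show that no such adaptation is needed: the windows can be removed online before any caching decision is made. Let $\OPT$ be the optimal cost of the given instance, and let $\OPTcl(\sigma)$ be the optimal cost of a classical request sequence $\sigma$ with the same weights and cache size.

\begin{theorem}\label{thm:reduction}
There is a deterministic online procedure that, given an instance of weighted paging with time windows, appends pages to a sequence $\sigma$ over time so that
\begin{enumerate}[label=(\roman*),nosep]
\item the page of every request is appended at some time in the window of that request, and
\item $\OPTcl(\sigma)\le 10\cdot\OPT$.
\end{enumerate}
\end{theorem}

Feeding $\sigma$ to the classical algorithm of~\cite{BBN12} gives the main theorem of~\cite{NT26}.

\begin{theorem}\label{thm:windows}
Weighted paging with time windows admits a randomized online algorithm with competitive ratio $O(\log k)$.
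\end{theorem}

Changing the rule that decides when the procedure acts gives the more general result of~\cite{BDT26,NT26}.

\begin{theorem}\label{thm:delays}
Weighted paging with delays admits a randomized online algorithm with competitive ratio $O(\log k)$.
\end{theorem}

The only outside result we use is the classical $O(\log k)$ bound, which is itself the special case of Theorem~\ref{thm:windows} in which every window is a single time step. The reduction involves no linear program, fractional solution, weight classes, or randomness. It does not pass through joint replenishment, so the separate result of~\cite{NT26} on that problem is neither used nor reproved.

\subsection{Technical overview}

\paragraph{Why deadlines alone do not suffice.}
It is tempting to append each page when its deadline arrives. The following example, adapted from~\cite{AGGP21}, shows that this fails. Suppose $k$ pages of weight $M$ are needed at every time, and $M$ pages of weight $1$ are requested at time $1$ with deadlines $1,\dots,M$. The optimum serves all light pages at once and pays $(k+1)M$. Serving them at their deadlines costs $\Omega(M^2)$, since a heavy page must repeatedly make room. So whenever room is expensive, some requests must be served early.

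\paragraph{Rent as a budget.}
We measure the cost of room by the credits of Young's \textsc{GreedyDual} (or \textsc{Landlord}) algorithm~\cite{Y94,Y02}. At most $k$ pages have positive credit. To make room, all of them pay the same \emph{rent}, just enough to exhaust one credit. We use the amount of the rent as a budget for serving the other pages, earliest deadline first. Although \textsc{GreedyDual} is only $k$-competitive, we never pay for its loads. Only the total rent $Y$ matters, and we prove
\[
\OPTcl(\sigma)\le 2\cdot\OPT+2Y
\qquad\text{and}\qquad
Y\le 4\cdot\OPT .
\]
For the first inequality, a classical schedule imitates the optimum. When it is short of a slot, it drops a page whose credit has run out, and the rent pays for this. For the second, if a page with positive credit is missing from the optimal cache, its credit pays for the rent. Otherwise the $k$ pages with credit are \emph{exactly} the optimal cache. The budget then goes only to pages that the optimum does not hold, which is where it can be charged.

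\paragraph{Relation to earlier techniques.}
Early service in deadline order goes back to~\cite{AGGP21} and is used in~\cite{GKP22,BDT26,NT26}. Partial payments toward early service appear in the work of Azar and Touitou~\cite{AT19,AT20}. Our rent is a combinatorial counterpart of the opening cost in~\cite{NT26} and of the budget that~\cite{BDT26} derives from the mirror descent path. The proof of the first inequality is a standard reverse-delete argument in the interval view of paging~\cite{BBFNS01,BBN12}. A reduction to classical weighted paging is given in~\cite{LRL26} for a different delay objective, with a loss that depends on the spread of the weights. To our knowledge, a reduction with constant loss for weighted time windows or delays is new.

\paragraph*{Organization.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:reduction} describes the reduction and proves Theorems~\ref{thm:reduction} and~\ref{thm:windows}, given the bound on the rent. That bound is proved in Section~\ref{sec:rent}. Appendix~\ref{app:delays} proves Theorem~\ref{thm:delays}.

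\section{Our Model}\label{sec:model}

\subsection{Paging with Time Windows}

Pages have weights $w_p>0$, and time proceeds in steps $t=1,\dots,T$. A request $r=(p(r),s(r),e(r))$ consists of a page, a release time, and a deadline, with $s(r)\le e(r)\le T$. It is revealed at the start of step $s(r)$. Within a step, an algorithm may perform any sequence of loads and evictions that keeps at most $k$ pages in the cache. It \emph{holds} $p$ in a step if $p$ is in the cache at some moment of that step. It must hold $p(r)$ in some step of $[s(r),e(r)]$, and it pays $w_p$ for each load of $p$.\footnote{The formal service condition in~\cite{NT26} does not count a page that is present at the start of step $s(r)$ and is evicted during that step. This can only increase $\OPT$. An algorithm can comply by loading such a page once more just before it leaves, which at most doubles its loading cost.}

The cache is initially empty. Any other initial cache changes the optimum by at most the weight of its contents, an additive constant.

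Throughout, we fix an optimal solution and write $\OPT$ for both this solution and its cost. Let $C^*_t$ be its cache at the end of step $t$. We add a step $T+1$ in which $\OPT$ evicts everything. Then $C^*_{T+1}=\emptyset$, and the loading cost of $\OPT$ equals the total weight of its evictions.

\subsection{Prior Work: Bansal et al.~\cite{BBN12}}

\begin{theorem}[\cite{BBN12}]\label{thm:bbn}
There is a randomized online algorithm $A$ for classical weighted paging whose cost $A(\sigma)$ on every fixed sequence $\sigma$ satisfies $\mathbb{E}[A(\sigma)]\le\alpha\cdot\OPTcl(\sigma)+\beta$, where $\alpha=O(\log k)$ and $\beta$ does not depend on $\sigma$.
\end{theorem}

\section{A Reduction to Classical Paging}\label{sec:reduction}

\subsection[Defining the Sequence]{Defining the Sequence $\sigma$}

Each page $p$ has a \emph{credit} $c_p\in[0,w_p]$ and a \emph{fund} $f_p\in[0,w_p]$, both initially $0$. We write $G=\{p: c_p>0\}$. To \emph{issue} $p$ means to append $p$ to $\sigma$ and reset $f_p$ to $0$.

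A request is \emph{pending} from its release until its page is next issued. A page is pending if it has a pending request, and its \emph{deadline} is the earliest deadline of such a request. A page is \emph{due} in step $t$ if it is pending with deadline $t$.

\paragraph{Algorithm.}
In step $t$, as long as some page $p$ is due, call $\Process(p)$.

\medskip
\noindent $\Process(p)$:
\begin{itemize}
\item If $p\in G$ or $|G|<k$, issue $p$ and set $c_p:=w_p$. This is a \emph{regular} issue.
\item Otherwise, perform a \emph{round} with \emph{rent} $y:=\min_{q\in G}c_q$:
\begin{enumerate}
\item Go through the pending pages $q\notin G$, including $p$, in nondecreasing order of deadline. Fill their funds up to $w_q$ one after another, until a total of $y$ has been deposited or all these funds are full.
\item Subtract $y$ from the credit of every page in $G$.
\item Issue every page $q$ with $f_q=w_q$, leaving its credit at $0$. These are \emph{prepaid} issues.
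\end{enumerate}
\end{itemize}

A round leaves $|G|<k$, so the next call makes a regular issue. Every issue reduces the number of pending pages. Hence the loop ends, and Theorem~\ref{thm:reduction}(i) holds. We always have $|G|\le k$, and the following properties are immediate.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:once} Only pending pages are issued, so a page is issued at most once per step.
\item\label{p:regular} If $c_p>0$, then the most recent issue of $p$ was regular.
\item\label{p:room} Whenever $p$ is issued, at most $k-1$ other pages have positive credit.
\end{enumerate}
Let $Y$ be the sum of the rents $y$ over all rounds. The \emph{weight} of an issue is the weight of its page. A prepaid issue uses up a full fund, so the prepaid issues have total weight at most $Y$.

\subsection[Upper Bounding the Classical Optimum]{Upper Bounding $\OPTcl(\sigma)$}

Let $t_1<\dots<t_\ell$ be the steps in which $p$ is issued. The \emph{periods} of $p$ are the intervals
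\[
(0,t_1],\ (t_1,t_2],\ \dots,\ (t_\ell,T+1],
\]
or the single interval $(0,T+1]$ if $p$ is never issued. If $p$ is pending at some moment of step $t$, its \emph{current} period is the one containing $t$. All its pending requests were released in this period.

A period of $p$ is \emph{paid} if $\OPT$ evicts $p$ during it. The periods of a page are disjoint, so
\begin{equation}\label{eq:paid}
\sum_p w_p\cdot\#\{\text{paid periods of }p\}\le\OPT .
\end{equation}

\begin{lemma}\label{lem:paid}
Suppose that at some moment of step $t$, page $p$ is pending with deadline $d\le T$. If $p\notin C^*_t$ and $\OPT$ does not load $p$ in steps $t+1,\dots,d$, then the current period of $p$ is paid.
\end{lemma}

\begin{proof}
Let $r$ be a pending request for $p$ with deadline $d$. Since $\OPT$ does not hold $p$ in steps $t+1,\dots,d$, it holds $p$ in some step of $[s(r),t]$. As $p\notin C^*_t$, it also evicts $p$ in $[s(r),t]$, and this interval lies in the current period.
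\end{proof}

\begin{definition}
Consider a regular issue of $p$ in step $t$, followed by the period $(t,t']$. The issue is \emph{safe} if $p\in C^*_\tau$ for all $\tau\in[t,t']$, and \emph{lost} otherwise.
\end{definition}

The last issue of a page is never safe, because $C^*_{T+1}=\emptyset$.

\begin{lemma}\label{lem:lost}
The lost issues have total weight at most $2\cdot\OPT$.
\end{lemma}

\begin{proof}
Consider a lost issue of $p$ in step $t$. Just before it, $p$ is due. If $p\notin C^*_t$, then the period ending at $t$ is paid, by Lemma~\ref{lem:paid} with $d=t$. If $p\in C^*_t$, then $\OPT$ evicts $p$ in the following period, so that period is paid. Each period is adjacent to at most two issues of its page, and the claim follows from~\eqref{eq:paid}.
\end{proof}

\begin{lemma}\label{lem:classical}
$\OPTcl(\sigma)\le 2\cdot\OPT+2Y$.
\end{lemma}

\begin{proof}
Identify the issues with their positions in $\sigma=(p_1,p_2,\dots)$. The \emph{gap} of a safe issue $i$ is the set of positions strictly between $i$ and the next issue of $p_i$. The gaps containing a position $j$ belong to distinct pages other than $p_j$. If $j$ is issued in step $t$, all these pages lie in $C^*_t$, so there are at most $k$ of them. Call $j$ \emph{crowded} if there are exactly $k$.

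Let $j$ be crowded. By~\ref{p:room}, one of these $k$ pages has credit $0$ when $j$ is issued. Let $i(j)<j$ be the safe issue of this page whose gap contains $j$. The page received full credit at $i(j)$, so the rent collected between issues $i(j)$ and $j$ is at least the weight of $i(j)$.

Take the last crowded position $j$, \emph{discard} the issue $i(j)$, and repeat with the crowded positions that are at most $i(j)$. The intervals $(i(j),j]$ chosen in this way are disjoint, so the discarded issues have total weight at most $Y$. These intervals also cover all crowded positions. Hence every position lies in at most $k-1$ gaps of issues that were not discarded.

Now serve $\sigma$ as follows. At position $i$, load $p_i$ if it is absent. If $i$ is safe and not discarded, keep $p_i$ until its next issue; otherwise evict it immediately. This uses at most $k$ slots. The cache starts and ends empty, so the cost equals the weight of the evictions. Each eviction follows an issue that is lost, prepaid, or discarded, and these have total weight at most $2\cdot\OPT+Y+Y$.
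\end{proof}

\subsection{Consequences for Paging with Time Windows}

The remaining ingredient is the following bound, proved in Section~\ref{sec:rent}.

\begin{lemma}\label{lem:rent}
$Y\le 4\cdot\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:reduction} and~\ref{thm:windows}]
Lemmas~\ref{lem:classical} and~\ref{lem:rent} give $\OPTcl(\sigma)\le10\cdot\OPT$, which completes Theorem~\ref{thm:reduction}. Let the algorithm $A$ of Theorem~\ref{thm:bbn} manage the cache, and pass each page to $A$ as soon as it is issued. By Theorem~\ref{thm:reduction}(i), every request is served in its window. The sequence $\sigma$ does not depend on the random choices of $A$, so the expected cost is at most $10\alpha\cdot\OPT+\beta$.
\end{proof}

Other classical algorithms may take the place of $A$. With the deterministic $k$-competitive algorithm or the polynomial-time offline optimum of~\cite{CKPV91}, we obtain a deterministic $10k$-competitive algorithm or an offline $10$-approximation. Up to constants, these are the guarantees of~\cite{AGGP21} and~\cite{GKP22}, respectively.

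\section{Bounding the Rent}\label{sec:rent}

When we discuss a round, $G$ denotes the set of pages with positive credit at its start, so $|G|=k$. A round in step $t$ is \emph{matched} if $G=C^*_t$, and \emph{unmatched} otherwise.

\subsection{Unmatched Rounds}

\begin{lemma}\label{lem:unmatched}
The unmatched rounds have total rent at most $2\cdot\OPT$.
\end{lemma}

\begin{proof}
In an unmatched round in step $t$, there is a page $q\in G\setminus C^*_t$. Its most recent issue is regular by~\ref{p:regular}, and it is lost because $q\notin C^*_t$. Charge the rent to this issue. Every such charge is subtracted from the credit $w_q$ that the issue gave to $q$, so the issue is charged at most $w_q$ in total. Now apply Lemma~\ref{lem:lost}.
\end{proof}

\subsection{Matched Rounds}

The \emph{horizon} of a matched round in step $t$ is the first step $h>t$ in which $\OPT$ evicts a page. The cache $C^*_t=G$ is full, so
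\begin{equation}\label{eq:frozen}
\text{the cache of $\OPT$ equals $G$ throughout steps } t+1,\dots,h-1 .
\end{equation}
A page is \emph{urgent} in this round if it is pending, lies outside $G$, and has deadline less than $h$. The round is \emph{absorbed} if its entire rent is deposited in funds of urgent pages. Among the matched rounds with a given horizon, the first one that is not absorbed is called \emph{closing}, and all rounds after it are called \emph{late}. Thus every matched round is absorbed, closing, or late. Urgent pages receive deposits first, so \emph{a closing round issues all its urgent pages}.

\begin{lemma}\label{lem:matched}
The absorbed rounds have total rent at most $\OPT$, and so do the closing rounds.
\end{lemma}

\begin{proof}
By~\eqref{eq:frozen} and Lemma~\ref{lem:paid}, the current period of an urgent page is paid. The fund of a page $q$ receives at most $w_q$ per period, so~\eqref{eq:paid} bounds the rent of the absorbed rounds.

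Consider a closing round with horizon $h$ and rent $y$. The first page $q$ that $\OPT$ evicts in step $h$ belongs to $G$, so $y\le c_q\le w_q$. Charge $y$ to this eviction. Distinct closing rounds have distinct horizons, so no eviction is charged twice.
\end{proof}

\begin{lemma}\label{lem:late}
There are no late rounds.
\end{lemma}

\begin{proof}
Suppose that a late round in step $t'$ follows a closing round in step $t$, both with horizon $h$. Then $t\le t'<h$, and by~\eqref{eq:frozen} both rounds have the same set $G$. The late round was called for a page $p\notin G$ that has a pending request $r$ with $e(r)=t'$. If $s(r)>t$, then by~\eqref{eq:frozen} $\OPT$ fails to serve $r$. If $s(r)\le t$, then $p$ was urgent in the closing round and was issued there, so $r$ is no longer pending. Both cases are impossible.
\end{proof}

Lemmas~\ref{lem:unmatched}--\ref{lem:late} give $Y\le(2+1+1)\cdot\OPT$, which proves Lemma~\ref{lem:rent}.

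\appendix

\section{Extension to Paging with Delays}\label{app:delays}

A request $r$ now reveals, at its release, a nondecreasing function $F_r:\{s(r),s(r)+1,\dots\}\to[0,\infty]$. It is served in the first step $t\ge s(r)$ in which $p(r)$ is held, at cost $F_r(t)$. If it is still unserved after step $T$, it costs $F_r(T+1)$; an infinite value forces service. We may assume $F_r(s(r))=0$, since subtracting this value lowers the cost of all solutions equally. The cost $\OPT$ now includes delays.

\subsection{Algorithm}

At any moment of step $t$, let $\Delta_p(\tau)$ be the sum of $F_r(\tau)$ over the pending requests $r$ for $p$. The \emph{deadline} of a pending page $p$ is now the least $\tau\ge t$ with $\Delta_p(\tau+1)>w_p$, or $\infty$ if there is none. The \emph{overflow} of $p$ is $\max\{0,\Delta_p(t+1)-w_p\}$. It is positive exactly when $p$ is due. Let $Z$ be the total overflow of all pages. The \emph{price} $\pi$ is $\min_{q\in G}c_q$ if $|G|=k$, and $0$ otherwise.

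The procedure $\Process$ is unchanged. As in online joint replenishment~\cite{BKLMS13}, we wait until the overflow justifies the price. Each step has two stages.
\begin{description}
\item[Stage I.] Call $\Process(p)$ for every due page $p\in G$.
\item[Stage II.] If now $Z>\pi$, perform a \emph{flush}: as long as some page is due, call $\Process$ on the lightest due page, breaking ties by a fixed order.
\end{description}
Rounds occur only in flushes, and a flush issues every due page. At the end of each step,
\begin{equation}\label{eq:end}
\text{no page of $G$ is due, and } Z\le\pi .
\end{equation}
As before, $A$ manages the cache and receives each page when it is issued.

\subsection{Competitive Analysis}

Call a period of $p$ \emph{paid} if $\OPT$ evicts $p$ during it, or pays delay at least $w_p$ on the requests for $p$ released in it. Then~\eqref{eq:paid} still holds, and so does Lemma~\ref{lem:paid}. Indeed, if $\OPT$ holds $p$ in a step $\tau\le t$ of the current period, then it evicts $p$ in $[\tau,t]$. Otherwise it serves none of the pending requests for $p$ by step $d$, and pays at least $\Delta_p(d+1)>w_p$ for them.

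The proofs of Lemmas~\ref{lem:lost}, \ref{lem:classical}, \ref{lem:unmatched}, and~\ref{lem:matched} use the requests only through~\eqref{eq:paid} and Lemma~\ref{lem:paid}, so they apply verbatim. It remains to replace Lemma~\ref{lem:late} and to bound our own delay.

\begin{lemma}\label{lem:late-delay}
The late rounds have total rent at most $2\cdot\OPT$.
\end{lemma}

\begin{proof}
Consider a late round in step $t'$ with rent $y$, called for a page $p$. Let $h$ be its horizon, and let $t\le t'$ be the step of the closing round with horizon $h$. Both rounds have $G=C^*_t=C^*_{t'}$.

First, suppose that the late round is not the first call of its flush. The preceding call was then a regular issue of some page $q$ with $w_q\le w_p$, so $y\le c_q\le w_p$. Since $p$ is due and $p\notin C^*_{t'}$, its current period is paid by Lemma~\ref{lem:paid}. Charge $y$ to this period. Page $p$ is issued in this call or the next, so no period is charged twice. By~\eqref{eq:paid}, these rounds have total rent at most $\OPT$.

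Now suppose that the late round is the first call of its flush. Then $y=\pi<Z$, and after Stage~I every due page $q$ lies outside $G$. The pending requests for $q$ released by step $t$ contribute at most $w_q$ to $\Delta_q(t'+1)$. Indeed, if there are any, then $q$ was pending in the closing round and was not issued there, so its deadline at that moment was at least $h>t'$. Consequently,
\[
y<Z\le\sum_r F_r(t'+1),
\]
where $r$ ranges over the pending requests for due pages with $s(r)>t$. By~\eqref{eq:frozen}, $\OPT$ serves none of them by step $t'$, so it pays at least this sum for them. After the flush they are no longer pending, so no request is charged twice. These rounds also have total rent at most $\OPT$.
\end{proof}

Together with Lemmas~\ref{lem:unmatched}, \ref{lem:matched}, and~\ref{lem:classical}, this gives $Y\le6\cdot\OPT$ and $\OPTcl(\sigma)\le14\cdot\OPT$.

\begin{lemma}\label{lem:delay-cost}
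The delay cost of the algorithm is at most $A(\sigma)+Y+3\cdot\OPT$.
\end{lemma}

\begin{proof}
Fix a period of $p$ that ends at step $t$. Each request $r$ for $p$ released in this period costs at most $F_r(t)$. Those released in step $t$ cost nothing, and the others are pending at the end of step $t-1$. Their total delay therefore splits into a \emph{base} of at most $w_p$ and an \emph{excess} of at most the overflow of $p$ at the end of step $t-1$.

Consider first the periods with $t\le T$. If the base is positive, then $A$ does not hold $p$ in some step of the period but holds it in step $t$. So $A$ loads $p$ during the period, and the bases sum to at most $A(\sigma)$.

If the excess is positive, then $p\notin G$ at the end of step $t-1$ by~\eqref{eq:end}, so $p$ is issued in a flush in step $t$. Again by~\eqref{eq:end}, the excesses of all periods ending at $t$ sum to at most the price at the end of step $t-1$. This price is then positive, so $|G|=k$. Stage~I leaves $G$ unchanged and only raises credits, so the flush begins with a round whose rent is at least this price. Hence the excesses sum to at most $Y$.

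Finally, consider the periods with $t=T+1$, one per page. For each page $p$, either $\OPT$ loads $p$ at some time, or it pays $F_r(T+1)$ for every request $r$ for $p$. In both cases it spends at least the base on $p$, so the bases sum to at most $\OPT$. The excesses sum to at most the final price. If this price is positive, it is at most $w_q$ for a page $q\in G$. The last issue of $q$ is lost, so $w_q\le2\cdot\OPT$ by Lemma~\ref{lem:lost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delays}]
The algorithm pays $A(\sigma)$ for loads, so by Lemma~\ref{lem:delay-cost} its total cost is at most $2A(\sigma)+9\cdot\OPT$. The sequence $\sigma$ does not depend on the random choices of $A$, and $\OPTcl(\sigma)\le14\cdot\OPT$. By Theorem~\ref{thm:bbn}, the expected cost is at most $(28\alpha+9)\cdot\OPT+2\beta$, where $\alpha=O(\log k)$.
\end{proof}

\end{document}
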